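\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xlo}{x_{\mathrm{lo}}}
\newcommand{\xhi}{x_{\mathrm{hi}}}
\newcommand{\cev}{\chi^{\mathrm{ev}}}
\newcommand{\cod}{\chi^{\mathrm{od}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
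\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the module categories of the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the module category of the symplectic blob algebra for all
non-zero values of its six parameters, over any algebraically closed field
of characteristic not two. We show that each block is Morita equivalent to an
explicit subquotient of one of three graded categories, which are built from
tensor powers of the natural $SL_2$-module and contain no parameters.
In characteristic zero we give their quivers and relations, and resolve the
cell modules by projectives. We deduce that the algebra is Koszul outside one
explicit family of specialisations, and is not Koszul on that family.
We finish with two examples.
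\end{abstract}

\maketitle

\section*{Introduction}

The symplectic blob algebra $b_n^x$ of \cite{MGP} is a finite dimensional
quotient of the Hecke algebra of type $\tilde C$, with a diagram basis and six
parameters. Green, Martin and Parker \cite{GMP} took up its non-semisimple
specialisations. They set the goal of finding the representation theory in
these cases, together with an alcove geometry that controls it, as the
reflection group of type $\tilde A_1$ controls the Temperley--Lieb and blob
algebras \cite{MW}. In this paper we solve this problem at the level of module
categories. We assume only that the parameters are non-zero and that the
characteristic is not two.

Parts of the picture are known. De Gier and Nichols \cite{dGN} gave a path
basis and the Gram determinant for the largest cell module. Families of
homomorphisms between cell modules were constructed in \cite{GMP2}. King,
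Martin and Parker \cite{KMP} found the blocks over the complex numbers, and
many decomposition numbers when $q$ is not a root of unity. More recently
Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} found a
graded cellular structure, and conjectured an algorithm for the graded
decomposition matrices. These results do not identify the basic algebra. With
one boundary, such an identification comes from the comparison with Soergel
bimodules proposed by Libedinsky and Plaza \cite{LP} and established by
Bowman, Cox and Hazi \cite{BCH}.

Our main result, Theorem~\ref{thm:main}, is an identification for two
boundaries. Every block is described by one of three graded categories
$\cA_1,\cA_2,\cA_3$. The parameters, including the order of $q$, only select
the category, a finite set of its objects and an ideal. The theorem also
describes the two-boundary Temperley--Lieb algebra near each central
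character. In characteristic zero we obtain quivers with quadratic relations
(Proposition~\ref{prop:pres}), the dimensions of the homomorphism spaces
between cell modules with propagating lines (Corollary~\ref{cor:hom}), and an
exact criterion for Koszulity (Theorem~\ref{thm:koszul}). Our grading is
constructed independently of that in \cite{BDDMP}, and we do not compare them.

The method is to deform one boundary parameter and to describe the deformed
algebra by divisibility conditions on matrices. This follows the philosophy by
which Andersen, Jantzen and Soergel \cite{AJS} proved independence of the root
of unity for quantum groups. Our matrices come from a version of the path
basis of \cite{dGN}, written with divided difference operators.

Section~\ref{s:review} fixes notation, and Section~\ref{s:models} defines the
three categories and states the main theorem. The divisibility conditions are
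obtained in Section~\ref{s:paths}, and the theorem is proved in
Section~\ref{s:proof}. Section~\ref{s:koszul} treats characteristic zero.
Section~\ref{s:examples} contains the examples.

\section{Review}\label{s:review}

Throughout, $k$ is an algebraically closed field of characteristic not two,
$n\ge1$, and $\delta,\dl,\dr,\kl,\kr,\kk$ are non-zero elements of $k$.

\subsection{Wall diagrams}

A \emph{wall diagram} is an isotopy class of families of disjoint curves in a
rectangle, with end points allowed on all four sides. The left and right sides
are the \emph{walls}. The end points divide each wall into segments, coloured
$0$ and $1$ alternately. The bottom of a diagram determines a triple
$(\alpha,m,\beta)$, where $m$ is the number of end points on it and
$\alpha,\beta$ are the colours of the adjacent left and right segments. So does
the top. We only use triples with $\alpha+m+\beta\equiv n\pmod 2$.

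These triples are the objects of a linear category $\cD$. Diagrams are read
upwards and composed by stacking. A closed loop is replaced by $\delta$. An
arc on the left wall which encloses a single segment is replaced by $\dl$ if
that segment has colour $0$, and by $\kl$ otherwise. The same applies on the
right, with $\dr$ and $\kr$. The \emph{reduced} diagrams, which have no loops
and no arcs from a wall to itself, form a basis of each hom-space.

The \emph{two-boundary Temperley--Lieb algebra} is $\Lambda_n=\End(0,n,0)$. It
contains the usual elements $e_1,\dots,e_{n-1}$. It also contains $e$ and $f$,
in which the first, respectively last, strand is cut and both ends are
attached to the adjacent wall. Let $I$ be the ideal spanned by diagrams
without propagating lines. Let $b$ be the operator on $I$ which adds two lines
running from wall to wall. Then
\begin{equation}\label{eq:def}
b_n^x=\Lambda_n/(b-\kk)I .
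\end{equation}
Indeed the right hand side is the affine symmetric Temperley--Lieb algebra,
cut along its line of symmetry, and this is isomorphic to the symplectic blob
algebra by \cite[Proposition 7.2.4]{MGP}.

Since the parameters are units, $(\alpha,m,\beta)$ is a retract of $(0,n,0)$
whenever $\alpha+m+\beta\le n$. We say that a module is \emph{zero on} a
retract if the corresponding idempotent annihilates it.

\subsection{Cell modules}\label{ss:cell}

The algebra $b_n^x$ is quasi-hereditary \cite[Theorem 8.2.9]{MGP}. Its
standard modules are the cell modules $\sS(l)$ for $-n\le l\le n-1$, with
simple heads $L(l)$, labelled as in \cite{GMP}. For any total order on the
labels along which $|l|$ is non-decreasing, $\sS(l)$ is the largest quotient of
the projective cover of $L(l)$ with no composition factor of earlier label.

The simple modules annihilated by $I$ are the $L(l)$ with $l\ne0$. For such
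$l$, put $\alpha=1$ if $l>0$ and $\alpha=0$ if $l<0$. Then $L(l)$ is the unique
simple module which is non-zero on the object $(\alpha,|l|,\beta)$ and zero on
all objects with fewer strands.

\subsection{Parametrisation}\label{ss:param}

Define $g_h$ for $h\in\Z$ by $g_0=\dl$, $g_1=\kl$ and
$g_{h+1}+g_{h-1}=\delta g_h$. Choose $c_h$ with $c_{h+1}-c_{h-1}=g_h$. For
$j\equiv n+1\pmod 2$ and for labels $l$, put
\[
z_j^{\pm}=\kr c_j-\dr c_{j\pm1},\qquad
z(l)=\begin{cases}z_l^+&\text{if $l\not\equiv n \pmod 2$,}\\
z_{l+1}^-&\text{if $l\equiv n \pmod 2$.}\end{cases}
\]
Note that $z_j^--z_j^+=\dr g_j$. Define $z_*$ by $\kk=(-1)^n(z(0)-z_*)$.

Call the left wall \emph{integral} if some $g_h$ is zero, and define this
likewise for the right wall. By reflecting diagrams we may assume that either
the left wall is not integral, or both walls are integral.

Suppose that both are integral. Write $\delta=q+q^{-1}$, and let $[x]$ denote
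the quantum integer. After rescaling $e$ and $f$ we have the parametrisation
of \cite{GMP},
\[
\dl=[w_1],\quad \kl=[w_1+1],\quad \dr=[w_2],\quad \kr=[w_2+1],
\]
with $w_1,w_2\in\Z$. Let $\ell$ be the least positive integer with $[\ell]=0$,
or $\infty$ if there is none. If $\ell$ is finite we take $0<w_i<\ell$. Put
\[
c(x)=\frac{q^x+q^{-x}}{(q-q^{-1})^2}\quad(q\ne\pm1),\qquad
c(x)=\frac{q^xx^2}{4}\quad(q=\pm1).
\]
Then $c(x+w)-c(x-w)=[x][w]$. So for integers of the same parity, $c(x)=c(x')$
if and only if $x\equiv\pm x'\pmod{2\ell}$. Taking $c_h$ to be $c(w_1+h)$ plus
a suitable constant depending on the parity of $h$, we get
$z_j^\pm=c(w_1+j\mp w_2)$.

\section{Three model categories}\label{s:models}

\subsection{The categories}

Let $V$ have basis $u_1,u_2$ and symplectic form with
$\langle u_1,u_2\rangle=1$. A \emph{Temperley--Lieb map} between tensor powers
of $V$ is a linear combination of composites of caps (the form) and cups
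(insertion of $u_1\otimes u_2-u_2\otimes u_1$). Permutations of the tensor
factors are maps of this kind.

For $\chi,\chi'\in\{0,1\}^3$, let $|\chi-\chi'|$ be the number of entries in
which they differ, and let $\chi^i$ be $\chi$ with its $i$th entry changed. Put
$u_3=u_1+(-1)^{\chi_3}u_2$, a vector depending on $\chi$. Let $t$ be an
indeterminate of degree one.

\begin{defn}\label{def:A}
The objects of $\cA_3$ are a symbol $*$, with underlying space $k$, and the
pairs $(m,\chi)$ with $m\ge0$ and $m\equiv\chi_1+\chi_2+\chi_3\pmod2$, with
underlying space $V^{\otimes m}$. Its morphisms are those linear maps, with
coefficients in $k[t]$, which are generated over $k[t^2]$ by
\begin{enumerate}
\item[(a)] the Temperley--Lieb maps $(m,\chi)\to(m',\chi)$;
\item[(b)] the maps $(m,\chi)\to(m+1,\chi^i)$ given by
$\xi\mapsto t\,\xi\otimes u_i$, for $i=1,2,3$;
\item[(c)] multiplication by $t$, in both directions between $*$ and each
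$(0,\chi)$.
\end{enumerate}
The objects of $\cA_2$ are the $(m,\chi)$ with a fixed value of $\chi_3$. Its
morphisms are generated over $k[t^4]$ by (a), and by (b) for $i=1,2$. (The two
values of $\chi_3$ give isomorphic categories.)

The objects of $\cA_1$ are the integers, with $\Hom(i,i')=t^{|i-i'|}k[t^2]$.
\end{defn}

Put $\zeta=t^4$ in $\cA_2$, and $\zeta=t^2$ in $\cA_1$ and $\cA_3$. The
\emph{level} of $(m,\chi)$ is $m$, and that of $*$ is $-1$. The objects of
level zero are the \emph{leaves}. We order objects by
\[
(m,\chi)\le(m',\chi')\iff|\chi-\chi'|\le m'-m,
\]
with $*$ below everything. A \emph{root} $o$ is a choice of a leaf or of $*$.
It determines an order $\preceq$, obtained from $\le$ by moving $o$ to the
bottom. In $\cA_1$ the root is $0$, and $i\preceq i'$ means that $i$ lies
weakly between $0$ and $i'$.

\subsection{Labelling the objects}\label{ss:label}

Fix $z\in k$. A \emph{cut} is a pair $(j,\sigma)$ with $j\equiv n+1\pmod 2$,
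$\sigma=\pm$ and $z_j^\sigma=z$. Its \emph{label} is $j$ if $\sigma=+$, and
$j-1$ if $\sigma=-$. Thus the cuts with $|j|<n$ correspond to the labels $l$
with $z(l)=z$. Let $h_*\in\{0,1\}$ have the parity of $n$. We now choose
$r\in\{1,2,3\}$ and a root in $\cA_r$, and attach cuts to the other objects.

\medskip\noindent
\emph{Case 1: the left wall is not integral, or there are no cuts.} Put $r=1$.
Distinct cuts have distinct $j$, and they divide $n+2\Z$ into intervals. Number
these consecutively, so that $h_*$ lies in interval $0$. We use only those
objects of $\cA_1$ which number an interval. To $i\ne0$ attach the cut that
bounds interval $i$ on the side facing $h_*$.

\medskip\noindent
\emph{Case 2: both walls are integral and there is a cut.} Then $z=c(\theta)$
for an integer $\theta\equiv n+1+w_1+w_2\pmod2$ with $0\le\theta\le\ell$.

If $\ell=\infty$, replace $\ell$ by any integer exceeding
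$n+|w_1|+|w_2|+\theta+1$. Then, for each negative $w_i$, replace $w_i$ by
$w_i+\ell$ and $\theta$ by $\ell-\theta$. In all cases we now have
$0<w_i<\ell$, and the cuts with $|j|<n$ are the solutions in that range of
\begin{equation}\label{eq:cut}
\sigma(w_1+j)\equiv w_2+\eps\theta\pmod{2\ell},\qquad\eps=\pm .
\end{equation}
From now on we call every solution of \eqref{eq:cut} a cut, in the
\emph{family} $(\sigma,\eps)$. Put $r=3$ if $0<\theta<\ell$. Otherwise put
$r=2$, and fix $\chi_3=\theta/\ell$.

Let $\xlo=|w_2-\theta|$ and $\xhi=\ell-|\ell-w_2-\theta|$. Then
$\xlo\le\xhi$, with equality exactly when $r=2$. Define two values of
$(\chi_2,\chi_3)$ by
\[
\cev=\begin{cases}(0,0)&w_2\ge\theta,\\(1,1)&w_2<\theta,\end{cases}
\qquad
\cod=\begin{cases}(1,0)&w_2+\theta\le\ell,\\(0,1)&w_2+\theta>\ell.\end{cases}
\]
By parity, $x_*=w_1+h_*$ differs from $\xlo$ and $\xhi$. The root is
$(0,(0,\cev))$ if $x_*<\xlo$. It is $(0,(1,\cod))$ if $x_*>\xhi$, and it is $*$
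otherwise.

For $v=(m,\chi)$ put
\[
D(v)=(m-1)\ell+w_1'+w_2'+\theta',
\]
where $w_1'$ is $w_1$ or $\ell-w_1$, $w_2'$ is $\ell-w_2$ or $w_2$, and
$\theta'$ is $\theta$ or $\ell-\theta$, according as $\chi_1$, $\chi_2$,
$\chi_3$ respectively is $0$ or $1$. The cut of $v$ is given by
\begin{equation}\label{eq:cutv}
j(v)=-(-1)^{\chi_1}D(v),\qquad\sigma(v)=(-1)^{\chi_1+\chi_2}.
\end{equation}
If $r=3$ and the root is a leaf, we attach the cut of that leaf to $*$.

\medskip
In both cases each object $v\ne o$ now has a cut $(j(v),\sigma(v))$, and hence
a label $l(v)$. Put
\[
\Pi=\{o\}\cup\{v\ne o:|j(v)|<n\},\qquad
A_\Pi=\End_{\cA_r}\Bigl(\bigoplus_{v\in\Pi}v\Bigr).
\]

\subsection{The Morita theorem}

\begin{thm}\label{thm:main}
There is a central element $Z\in\Lambda_n$ such that the following hold for
every $z\in k$.
\begin{enumerate}
\item[(i)] The $(Z-z)$-adic completion of $\Lambda_n$ is Morita equivalent to
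the $\zeta$-adic completion of $A_\Pi$.
\item[(ii)] Let $b(z)$ be the direct factor of $b_n^x$ on which $Z-z$ is
nilpotent. Then $b(z)$ is Morita equivalent to $A_\Pi/J$. If $z=z_*$, the ideal
$J$ is generated by $\zeta1_o$. If $z\ne z_*$, it is generated by $1_o$ and by
the identity of the object with label $0$, if there is one.
\item[(iii)] If $v\in\Pi\setminus\{o\}$ and $l(v)\ne0$, then $L(l(v))$
corresponds to a simple module which is non-zero on $v$ and zero on all
$u\prec v$.
\end{enumerate}
\end{thm}

Every block of $b_n^x$ is a direct factor of some $b(z)$. The proof occupies
the next two sections.

\section{A faithful representation on paths}\label{s:paths}

In this section the ground ring $O$ is $k$ or $k[[a]]$, with fraction field
$F$. We allow $\dl$ and $\kl$ to be units of $O$, and we assume that $g_h\ne0$
in $O$ for all $h$. Put $R=O[Z]$, with $Z$ an indeterminate.

\subsection{The representation}

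Put $\gamma_h=c_{h+1}+c_{h-1}-\delta c_h$. The recurrence for $g_h$ shows that
$\gamma_h$ depends only on the parity of $h$. It follows that
$c_{h+1}c_{h-1}-c_h^2+\gamma_{h+1}c_h$ is independent of $h$. So for $h$ of
fixed parity, every symmetric polynomial in $c_{h+1},c_{h-1}$ is a polynomial
in $c_h$.

A \emph{path} for $(\alpha,m,\beta)$ is a sequence $(h_0,\dots,h_m)$ of integers
with $h_0=\alpha$ and $|h_i-h_{i-1}|=1$. Let $M(\alpha,m,\beta)$ be the
$R$-algebra of functions on paths generated by $c_{h_1},\dots,c_{h_m}$. Each
$c_{h_i}$ satisfies a monic quadratic over $O[c_{h_{i-1}}]$, so the square-free
monomials span. The functions $c_{h_i}$ separate paths, as $g_h\ne0$. Hence
$M(\alpha,m,\beta)$ is free of rank $2^m$.

Let $\iota_L$ and $\iota_R$ be the diagrams in which a new strand leaves the
left or right wall and runs to the top. We let cups, caps and these two
diagrams act by
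\begin{align*}
(\cup\phi)(\dots,h,h\pm1,h,\dots)&=\pm(-1)^hg_{h\pm1}\,\phi(\dots,h,\dots),\\
(\cap\phi)(\dots,h,\dots)&=(-1)^h\,
\frac{\phi(\dots,h,h+1,h,\dots)-\phi(\dots,h,h-1,h,\dots)}{g_h},\\
(\iota_L\phi)(1-\alpha,\alpha,\dots)&=g_{1-\alpha}\,\phi(\alpha,\dots),\\
(\iota_R\phi)(\dots,h,h\pm1)&=\begin{cases}\phi(\dots,h)&\text{if $\beta=0$,}\\
(-1)^h(Z-z_h^\pm)\,\phi(\dots,h)&\text{if $\beta=1$.}\end{cases}
\end{align*}
Here $\alpha,\beta$ refer to the source. The functions $\cup\phi$ and
$\iota_L\phi$ vanish on paths not of the displayed form.

\begin{lem}\label{lem:rep}
These formulas define a functor $M$ from $\cD$ to free $R$-modules. On an
object with no strands, a pair of lines from wall to wall acts as
$(-1)^n(z(0)-Z)$.
\end{lem}

\begin{proof}
The cap is a divided difference, so it preserves polynomials. On a path
$(\dots,h,h',h'',\dots)$ the factor in the cup is, up to a constant sign,
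$c_{h''}-c_{2h'-h}$, and $c_{2h'-h}=\delta c_{h'}+\gamma_{h'}-c_h$. The factor
in $\iota_L$ is $c_{h_1}-c_{-1}$ or $c_2-c_{h_1}$. The factor in $\iota_R$ is
linear in the last two of the $c_{h_i}$. So all four maps preserve $M$.

Every diagram is a composite of these four. Two expressions for one diagram
differ by straightening zigzags and by interchanging the heights of separate
features. The formulas are local, so they respect the interchanges. A zigzag
has weight $1$, and a loop has weight $(g_{h+1}+g_{h-1})/g_h=\delta$.

The two arcs on the left wall have weights $g_0g_1/g_1=\dl$ and
$g_0g_1/g_0=\kl$. Those on the right have weights
\[
(z_h^--z_h^+)/g_h=\dr,\qquad (z_{h+1}^--z_{h-1}^+)/g_h=\kr .
\]
Finally, a single line from wall to wall has weight $1$ if its source has
$\beta=0$. It has weight $Z-z_0^+$ on $(0,0,1)$, and $z_1^--Z$ on $(1,0,1)$.
\end{proof}

\begin{lem}\label{lem:faithful}
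The functor $M$ is faithful, and remains so modulo the maximal ideal of $O$.
\end{lem}

\begin{proof}
It is enough to work over $k$. By Lemma~\ref{lem:rep}, $M$ is faithful on
morphisms between objects with no strands. Let $x$ be a non-zero morphism with
$m\ge1$ points on top. We show that some diagram which lowers $m$ does not
annihilate $x$. Repeating this at the top and at the bottom gives the lemma.

Suppose that all such diagrams annihilate $x$. Among the reduced diagrams
occurring in $x$, let $X$ be the set of those with the largest number of end
points on the walls. Attach the first top point to the left wall. This sends
the members of $X$ in which that point is not already joined to the left wall
to distinct reduced diagrams, and all other terms of $x$ give fewer end points
on the walls. So the first point is joined to the left wall in every member of
$X$.

Suppose that the same holds for the first $i<m$ points, and cap off points $i$
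and $i+1$. The members of $X$ in which point $i+1$ is not joined to the left
wall go to distinct reduced diagrams, and all other terms again give fewer end
points on the walls. So, by induction, all $m$ points are joined to the left
wall in every member of $X$. Attaching the last point to the right wall
therefore does not annihilate $x$, a contradiction.
\end{proof}

\subsection{The image}

Write $M_n=M(0,n,0)$. Let $\cT$ be the algebra of matrices over $F[Z]$, indexed
by the paths for $(0,n,0)$, in which the entry from a path ending at $h$ to a
path ending at $h'$ is divisible by
\[
\prod_{h<j<h'}(Z-z_j^+)\prod_{h'<j<h}(Z-z_j^-),\qquad j\equiv n+1\pmod2 .
\]

\begin{prop}\label{prop:order}
The functor $M$ identifies $\Lambda_n$ with $\End_R(M_n)\cap\cT$.
\end{prop}

\begin{proof}
Only $\iota_R$ changes the last entry of a path. To move it from $j\mp1$ to
$j\pm1$ we must at some stage apply $\iota_R$ with $\beta=1$ to pass from $j$ to
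$j\pm1$. This contributes $Z-z_j^\pm$. So $\Lambda_n\subseteq\cT$.

Next we show that $F\Lambda_n=\cT$. The element $e$ acts as multiplication by
$c_{h_1}-c_{-1}$. The Leibniz rule for divided differences gives the operator
identity
\[
e_i\,c_{h_i}-c_{2h_{i-1}-h_i}\,e_i=c_{2h_i-h_{i-1}}-c_{h_{i+1}} .
\]
By induction, $\Lambda_n$ contains multiplication by every $c_{h_i}$. Hence
$F\Lambda_n$ contains the projections onto individual paths. The $e_i$ then
give all matrix units between paths with the same end. Now
\begin{equation}\label{eq:f}
(f\phi)(\dots,j,j\pm1)=(Z-z_j^\pm)\,
\frac{\phi(\dots,j,j+1)-\phi(\dots,j,j-1)}{g_j}.
\end{equation}
The diagonal entries of $f$ show that $Z\in F\Lambda_n$, and its other entries
give the remaining generators of $\cT$.

This proves the result if $O=k$. If $O=k[[a]]$, then Lemma~\ref{lem:faithful}
shows that $\Lambda_n\cap a\End_R(M_n)=a\Lambda_n$. So
$\Lambda_n=\End_R(M_n)\cap F\Lambda_n$.
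\end{proof}

In particular $Z$ is a central element of $\Lambda_n$, and $\Lambda_n$ is a
finite $R$-module. By Lemmas~\ref{lem:rep} and~\ref{lem:faithful}, $b$ acts on
$I$ as $(-1)^n(z(0)-Z)$. So over $k$ the definition \eqref{eq:def} becomes
\begin{equation}\label{eq:quot}
b_n^x=\Lambda_n/(Z-z_*)I .
\end{equation}

\section{Proof of the Morita theorem}\label{s:proof}

Until Section~\ref{ss:final} we assume that we are in Case 2.

\subsection{A local category}\label{ss:local}

Take $O=k[[a]]$. For $q\ne\pm1$, define $c(x;a)$ by replacing $q^x$ by
$q^x(1+a)/(1-a)$, and $q^{-x}$ by its inverse, in the numerator of $c(x)$. For
$q=\pm1$ put $c(x;a)=q^x(x+a)^2/4$. Then
\[
c(x;a)=c(-x;-a)=c(x+2\ell;a).
\]
If $x\notin\ell\Z$, the coefficient of $a$ in $c(x;a)$ is non-zero. If
$x\in\ell\Z$, the series is even and the coefficient of $a^2$ is non-zero.

Use $c(w_1+h;a)$ in place of $c(w_1+h)$ in Section~\ref{ss:param}. This deforms
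$\dl$ and $\kl$ so that all $g_h$ are non-zero, and it gives
$z_j^\sigma=c(\sigma(w_1+j)-w_2;\sigma a)$.

Let $\hat R=k[[a,Z-z]]$, $K=\hat R[a^{-1}]$ and
$\hat M_n=M_n\otimes_R\hat R$. Put $Z=c(\theta;s)$. Then $\hat R=k[[a,s]]$ if
$r=3$, and $\hat R=k[[a,s^2]]$ if $r=2$. Up to a unit, $Z-z_j^\sigma$ is the
product of the elements
\[
p_{\sigma,\eps}=\sigma a-\eps s
\]
over those $\eps$ for which \eqref{eq:cut} holds.

(When $\ell=\infty$ we make this deformation before the replacements of
Section~\ref{ss:label}. Those only translate the integers $w_1+h$ and change
the sign of $s$. The congruences we use are then equalities for all paths of
length at most $n$, so the arguments below apply unchanged.)

For $x\equiv w_1+n\pmod2$ define the \emph{position} $\nu(x)\in\Z^4$ by
\[
\nu_{\sigma,\eps}(x)=\Bigl\lceil\frac{\sigma x-w_2-\eps\theta}{2\ell}\Bigr\rceil .
\]
This coordinate changes by one at each cut of the family $(\sigma,\eps)$. We
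list coordinates in the order $++,+-,-+,--$.

\begin{defn}
An object of $\cC$ is a free $\hat R$-module $N$ of finite rank with a
$K$-basis of $N\otimes K$, each element of which has a position in $\Z^4$. A
morphism is an $\hat R$-linear map whose matrix entries from position $\nu$ to
position $\nu'$ are divisible in $K$ by
$\prod p_{\sigma,\eps}^{\max(\nu'_{\sigma,\eps}-\nu_{\sigma,\eps},0)}$. If $r=2$
we require $\nu_{\sigma,-}-\nu_{\sigma,+}=\chi_3$ for all positions, so that
these products lie in $\hat R$.
\end{defn}

Give $\hat M_n$ the basis of characteristic functions of paths, the position of
a path being $\nu(w_1+h_n)$. Flat base change commutes with finite
intersections, so Proposition~\ref{prop:order} gives
\begin{equation}\label{eq:local}
\Lambda_n\otimes_R\hat R=\End_\cC(\hat M_n).
\end{equation}

We now lift the objects of $\cA_r$ to $\cC$. Let $\hat V=\hat R[y]/(y^2-a^2)$,
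regarded as a module of functions of a sign $\sigma$ by $y(\sigma)=\sigma a$.
The object $(m,\chi)$ is $\hat V^{\otimes m}$, with the basis of characteristic
functions of sequences $(\sigma_1,\dots,\sigma_m)$. Such a sequence has
position $\nu(\chi_1+\sum\sigma_i;\chi_2,\chi_3)$, where
\[
\nu(i;\chi_2,\chi_3)_{\sigma,\eps}=\tfrac12(\sigma i+\chi_2-\eps\chi_3).
\]
The object $*$ is $\hat R$ in position $\nu_*=(0,1,0,0)$. On $(m,\chi)$ we have
\begin{equation}\label{eq:offset}
\sigma(\nu-\nu_*)_{\sigma,\eps}
=\tfrac12\Bigl(\sum\sigma_i+E_{\sigma,\eps}(\chi)\Bigr),
\end{equation}
where $E$ is given by the following table.
\[
\begin{array}{c|rrrr}
\chi&++&+-&-+&--\\ \hline
110&\underline{2}&0&0&0\\
000&0&\underline{-2}&0&0\\
101&0&0&\underline{2}&0\\
011&0&0&0&\underline{-2}
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
\chi&++&+-&-+&--\\ \hline
001&\underline{-1}&-1&1&-1\\
111&1&\underline{1}&1&-1\\
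010&1&-1&\underline{-1}&-1\\
100&1&-1&1&\underline{1}
\end{array}
\]

\subsection{Preparatory lemmas}

\begin{lem}\label{lem:split}
In $\cC$, the object $\hat M_n$ is isomorphic to a direct sum of objects of
$\cA_r$. The root is $\hat R$ in position $\nu(x_*)$.
\end{lem}

\begin{proof}
Call the multiples of $\ell$ \emph{mirrors}. Define $\bar x\in[0,\ell]$ by
$x\equiv\pm\bar x\pmod{2\ell}$. Substitution in the definition of $\nu$ gives
the following.
\begin{enumerate}
\item[(a)] If $\bar x<\xlo$, then $\nu(x)=\nu(i';\cev)$, where $i'\ell$ is the
nearest mirror with $i'$ even.
\item[(b)] If $\bar x>\xhi$, then $\nu(x)=\nu(i';\cod)$, where $i'\ell$ is the
nearest mirror with $i'$ odd.
\item[(c)] Let $\xlo<\bar x<\xhi$, and write $x=i\ell+\sigma'x'$ with
$0<x'<\ell$. Then $\nu_{\sigma,\eps}(x)$ is the corresponding coordinate of
$\nu(i;\chi^+)$ if $\sigma=\sigma'$, and of $\nu(i;\chi^-)$ otherwise. Here
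$\chi^+=(1,1)$ and $\chi^-=(0,0)$ for even $i$, while $\chi^+=(1,0)$ and
$\chi^-=(0,1)$ for odd $i$.
\end{enumerate}
Case (c) occurs only for $r=3$. For $0<x<\ell$ these rules give a leaf in cases
(a) and (b), and $\nu_*$ in case (c). This proves the statement about the root.

Write paths in terms of $x_i=w_1+h_i$. The finite $\hat R$-algebra $\hat M_n$ is
a product of local rings, one for each sequence $(\bar x_i)$. Fix this
sequence. A path over it is determined by the signs of the steps at which it
leaves a mirror, and these signs are arbitrary. At a mirror, and before the
first mirror, $c(x_i;a)$ does not depend on the path. After a departure with
sign $\sigma$, and before the next mirror, it equals $c(\bar x_i;\pm\sigma a)$,
where $\pm$ does not depend on the path. This is a constant plus a unit
multiple of $\sigma a$. So the local ring is a tensor product of copies of
$\hat V$, one for each departure.

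If no mirror is met, we obtain a leaf or $*$. Otherwise let $\chi_1\ell$ be the
first mirror met. A departure followed by a return to the same mirror does not
affect $x_n$. Its tensor factor merely doubles the object, so we may discard
it. There remain the signs $\sigma_1,\dots,\sigma_m$ of the passages between
mirrors and, unless $x_n$ is a mirror, a final sign $\sigma'$. The last mirror
is $i\ell$ with $i=\chi_1+\sigma_1+\dots+\sigma_m$.

In cases (a) and (b), $i'$ is $i$ or $i+\sigma'$, and parity decides which. So
we obtain copies of an object of level $m$ or $m+1$.

In case (c), the positions $\nu(i;\chi^+)$ and $\nu(i;\chi^-)$ differ by one in
the two coordinates $(\pm,\eps)$ for a single $\eps$, and agree elsewhere.
Write the last tensor factor as $\hat R\cdot1\oplus\hat R\cdot(y-\eps s)$. Give
the first summand the positions $\nu(i;\chi^+)$, and the second the positions
$\nu(i;\chi^-)$. The projections send a function $\phi$ of $\sigma'$ to
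\[
\frac{(a+\eps s)\phi(+)+(a-\eps s)\phi(-)}{2a}
\qquad\text{and}\qquad\frac{\phi(+)-\phi(-)}{2a}.
\]
The only conditions to check are divisibility by $p_{\sigma',\eps}$ in the
second inclusion, and by $p_{-\sigma',\eps}$ in the first projection. Both hold.
So we obtain the sum of $(m,(\chi_1,\chi^+))$ and $(m,(\chi_1,\chi^-))$.
\end{proof}

\begin{lem}\label{lem:det}
For objects $v,v'$ of $\cA_r$, the $\hat R$-module $\Hom_\cC(v,v')$ is free. On
these objects, the reduction of $\cC$ modulo $a$ is isomorphic to the
$\zeta$-adic completion of $\cA_r$.
\end{lem}

\begin{proof}
Put $s=t^2$. Modulo $a$, identify $y$ with $tu_1$ and $1\in\hat V$ with
$t^{-1}u_2$. This change of basis has determinant one. The sum $|\nu|$ of the
coordinates of a position is $2\chi_2$ on $(m,\chi)$ and $1$ on $*$. We
normalise the reduction of a morphism by multiplying it by $t^{|\nu|-|\nu'|}$,
where $\nu,\nu'$ are positions in its source and target. This respects
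composition.

\emph{Step 1: the generators lift.} The cup and cap for the form
$\langle y,1\rangle=1$ involve only pairs of opposite signs. So they preserve
positions. Tensoring with $y-(-1)^{\chi_1}a$ also preserves positions, as a map
$(m,\chi)\to(m+1,\chi^1)$, and it reduces to tensoring with $tu_1$.

For $i=2,3$ put $\eta=\chi^i-\chi\in\Z^3$. Appending a sign $\sigma'$ raises
exactly those coordinates $(\sigma',\eps)$ for which $\eta_2-\eps\eta_3=1$. So
tensoring with the product of $y-\eps s$ over these $\eps$ is a morphism
$(m,\chi)\to(m+1,\chi^i)$. The product is $y^2-s^2$ or $1$ for $i=2$, and
$y+(-1)^{\chi_3}s$ for $i=3$. Its normalised reduction is $\pm tu_i$.

By the table, $*$ and a leaf differ by one in a single coordinate. The
generating morphisms between them have normalised reduction $\pm t$.

\emph{Step 2: a criterion.} Let $Q$ be the product of the prescribed divisors
over all matrix entries from $v$ to $v'$. Take as many morphisms as there are
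entries, and let $G$ be their determinant in a basis of $\Hom_{\hat R}(v,v')$.
Then $Q$ divides $G$ in $K$. As the prime $a$ does not divide $Q$, it follows
that $Q$ divides $G$ in $\hat R$.

Suppose that $G$ and $Q$ have the same order in $t$ modulo $a$. Then $G/Q$ is a
unit. So the chosen morphisms form a $K$-basis of the matrices satisfying the
divisibility conditions. The coordinates of any morphism then lie in $K$, and
in $Q^{-1}\hat R$ by Cramer's rule, hence in $\hat R$. Thus we have a basis of
$\Hom_\cC(v,v')$, whose reductions are linearly independent.

After normalisation, the order of $Q$ is $\sum\|\nu'-\nu\|_1$, summed over all
matrix entries. It therefore suffices to find morphisms of $\cA_r$ which are
powers of $t$ times a $k$-basis of all linear maps, and whose degrees have this
sum.

\emph{Step 3: the count.} Let $v=(m,\chi)$, $v'=(m',\chi')$ and
$\eta=\chi'-\chi$, and write $|\eta|=|\chi-\chi'|$. Identify
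$\Hom(V^{\otimes m},V^{\otimes m'})$ with $V^{\otimes(m+m')}$. Each
Temperley--Lieb half diagram $\psi$ with $m+m'$ points and $d$ propagating lines
maps $V^{\otimes d}$ to this space. For each $\psi$ choose tensors lifting a
basis of $S^dV$. Their images span, by induction on $d$, since the kernel of
$V^{\otimes d}\to S^dV$ is spanned by images of cups. They form a basis, since
there are $2^{m+m'}$ of them.

Likewise the multiset of sums of $m+m'$ signs is the union, over $\psi$, of the
sets $\{-d,-d+2,\dots,d\}$. So we may compare the two sums one $\psi$ at a time.
For $E\equiv d\pmod2$ and $|E|\le d+2$ we have
\begin{equation}\label{eq:sum}
\sum_{i=-d,-d+2,\dots,d}\tfrac12|i+E|=\tfrac14\bigl(d(d+2)+E^2\bigr).
\end{equation}
The four coordinates give $E=\eta_1+\sigma\eta_2-\sigma\eps\eta_3$, and the
squares of these add up to $4|\eta|$. So $\psi$ contributes $d(d+2)+|\eta|$ to
$\sum\|\nu'-\nu\|_1$.

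If $\eta_3=0$, take the monomials in $u_1,u_2$ as the basis of $S^dV$. If
$\eta_3\ne0$, take $u_1^d$ and the products of $u_3$ with the monomials of
degree $d-1$. Exactly $(d-|\eta|)/2+1$ of these products have exponents of
$u_1,u_2,u_3$ congruent to $\eta$ modulo $2$. They are realised in degree $d$,
by generators of type (b) followed by $\psi$.

For each of the other products, the exponents have the wrong parity in exactly
two places $i,i'$. We insert $u_i$ and $u_{i'}$ as well, and cap them off. As
$\langle u_i,u_{i'}\rangle\ne0$, this realises the product in degree $d+2$. The
degrees add up to $d(d+2)+|\eta|$, as required. If $r=2$, only $u_1$ and $u_2$
have been used.

Finally, suppose that exactly one of the objects is $*$. Every row of the table
has sum of squares $4$, so by \eqref{eq:offset} and \eqref{eq:sum} the
contribution of $\psi$ is $(d+1)^2$. Each of the $d+1$ monomials in $u_1,u_2$ is
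realised in degree $d+1$, by passing through the appropriate leaf. The case
$v=v'=*$ is immediate.
\end{proof}

A cut divides positions into two sides. We say that a position is \emph{beyond}
the cut if it is on the side not containing the root.

\begin{lem}\label{lem:cuts}
The assignment of Section~\ref{ss:label} is a bijection from the objects other
than $o$ onto the cuts. For $v\ne o$ the following hold.
\begin{enumerate}
\item[(i)] An object $u$ has a basis vector beyond the cut of $v$ if and only if
$u\succeq v$.
\item[(ii)] If $u\succ v$ then $|j(u)|\ge|j(v)|+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the underlined entry in row $\chi$ of the table. The cut
\eqref{eq:cutv} of $(m,\chi)$ belongs to the family of that entry. It lies
immediately before the extreme value of \eqref{eq:offset} on $(m,\chi)$, in the
direction given by the sign of the entry. This follows by substitution for
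$m\le1$, and raising $m$ by two moves both the cut and the extreme value by one
period.

Each column has two underlined entries, of opposite signs. So for $r=3$ every
cut arises from exactly one $(m,\chi)$. Moreover, in that column and direction,
$E(\chi')$ falls short of $E(\chi)$ by exactly $|\chi-\chi'|$. So $(m',\chi')$
has a basis vector separated from $\nu_*$ by the cut of $(m,\chi)$ if and only if
$(m',\chi')\ge(m,\chi)$.

This gives (i) for $v\ne*$, since $o\not\ge v$. If $v=*$, then every object other
than $o$ has a basis vector on the same side of the cut of $o$ as $\nu_*$, by the
table.

If $r=2$, the cuts of the families $(\sigma,+)$ and $(\sigma,-)$ coincide. By
\eqref{eq:cutv}, a pair $(m,\chi)$ with the excluded value of $\chi_3$ has the same
cut as $(m+1,\chi^3)$, and the two leaves of $\cA_2$ have the same cut. So we
again have a bijection, and (i) follows as before.

For (ii), passing from $(m,\chi)$ to $(m+1,\chi^i)$ increases $D$ by
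$2(\ell-w_1')$, $2(\ell-w_2')$ or $2(\ell-\theta')$. This is positive for the
values of $i$ allowed in $\cA_r$. The definition of the root shows that all leaves
have $D\ge0$ if $o=*$, and that $D(o)\le0$ otherwise. For two distinct leaves the
sum of the values of $D$ is positive if $r=3$, and zero if $r=2$. Hence $|j|$ is
strictly increasing along $\prec$. It has constant parity, so (ii) follows.
\end{proof}

\subsection{Proof of the theorem}\label{ss:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider Case 1. If both walls are integral and there are no cuts, use the
deformation of Section~\ref{ss:local}. All the $Z-z_j^\sigma$ are units after
completion, so the completion of $\Lambda_n$ is a full matrix algebra. The theorem
then follows from \eqref{eq:quot}, as $I$ contains a non-zero idempotent.

If the left wall is not integral, take $O=k$, so that $\Lambda_n=\cT$. After
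completion, paths ending in the same interval give equivalent idempotents. The two
maps between neighbouring intervals have composite $Z-z$, up to a unit.
Conjugating by powers of $t$, with $t^2=Z-z$, gives the hom-spaces of $\cA_1$. So
the analogues of Lemmas~\ref{lem:split} and~\ref{lem:det} hold, and that of
Lemma~\ref{lem:cuts} is clear. We treat this case together with Case 2.

Let $v\ne o$ have cut $(j,\sigma)$. For an object $N$, let $\Phi_v(N)$ be the
$F$-space on the basis vectors beyond this cut. Let a morphism act by the
corresponding block of its matrix, evaluated at $Z=z_j^\sigma$. The product of two
entries which cross the cut in opposite directions is divisible by $Z-z_j^\sigma$.
So $\Phi_v$ is an additive functor. Also $\Phi_v(\hat M_n)\ne0$ if and only if
$|j|<n$.

If $v\ne o$ is a summand in Lemma~\ref{lem:split}, then $\Phi_v(v)\ne0$, so
$v\in\Pi$. Conversely let $v\in\Pi\setminus\{o\}$, and put $n'=|j(v)|+1$. Then
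$\Phi_v(\hat M_{n'})$ is one-dimensional. So some summand $u$ of $\hat M_{n'}$ has
$u\succeq v$ and $|j(u)|<n'$. Lemma~\ref{lem:cuts}(ii) forces $u=v$. Now
$\hat M_{n'}$ is a retract of $\hat M_n$, and hence so is $v$. The root is the image
of the retract $(h_*,0,0)$ of $(0,n,0)$.

Thus $\hat M_n$ and $\bigoplus_{v\in\Pi}v$ have the same additive closure. Reducing
\eqref{eq:local} modulo $a$ and using Lemma~\ref{lem:det} proves (i).

For (iii), the action on $\Phi_v(\hat M_{n'})$ is a character of the completed algebra
$\Lambda_{n'}$. Its values are integral over $O$, so they lie in $O$ and can be reduced
to $k$. The resulting simple module is non-zero on $v$ and zero on all $u\prec v$.

The space $\Phi_v(\hat M_{n'})$ is spanned by the path which only ascends if $j>0$, and
by the path which only descends if $j\le0$. So every $e_i$ acts as zero, and $e$ is
non-zero exactly when $j>0$. By \eqref{eq:f}, $f$ is non-zero exactly when $j>0$ and
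$\sigma=-$, or $j\le0$ and $\sigma=+$. For $l(v)\ne0$, comparison with
Section~\ref{ss:cell} identifies the module as $L(l(v))$. The description there does
not depend on $n$, so (iii) follows.

For (ii), the ideal $I$ is generated by the idempotents of the two objects
$(h_*,0,0)$ and $(1-h_*,0,1)$. The first is the root. If $z\ne z(0)$, the two are
isomorphic after completion, by Lemma~\ref{lem:rep}.

If $z=z(0)$, let $v$ have label $0$. Then $n'\le2$, and the character above is
non-zero on $(1-h_*,0,1)$. This object has a local endomorphism ring after completion,
so it is a summand of $v$. By Lemma~\ref{lem:cuts}(ii), $v$ is minimal among the
objects other than $o$. So $v$ has rank one, and the two objects are isomorphic.

Now use \eqref{eq:quot}. If $z\ne z_*$, then $Z-z_*$ is a unit after completion. If
$z=z_*$, it is a unit multiple of $\zeta$, and $z\ne z(0)$ because $\kk\ne0$. This
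gives the stated ideal. The quotient is finite dimensional and graded, so the
completion may be omitted.
\end{proof}

\section{Quivers, relations and Koszulity}\label{s:koszul}

In this section $k$ has characteristic zero.

\subsection{A presentation}

The tensor powers of $V$ now split into symmetric powers, and the Temperley--Lieb maps
are all the $SL_2$-maps. By Lemma~\ref{lem:cuts}(ii), $\Pi$ is closed downwards under
$\preceq$. So up to Morita equivalence we may replace the space $V^{\otimes m}$
underlying $(m,\chi)$ by $S^mV$. Let $A$ be the sum of all the resulting hom-spaces of
$\cA_r$, and call the objects \emph{vertices}. Put
\[
C=1_\Pi A1_\Pi,\qquad B=C/J .
\]
Then $B$ is the basic algebra of $b(z)$. We write $L(v)$ for the simple module at $v$,
so that $L(v)=L(l(v))$. If $z=z_*$ we put $l(o)=0$.

For $r=1$, $A$ is the path algebra of the doubled line, with the two cycles of length
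two at each vertex set equal. For $r=2,3$ and $1\le i\le r$ we have arrows
\[
X_i=t\,u_i\colon(m,\chi)\to(m+1,\chi^i),\qquad
Y_i=t\,\partial_{u_i}\colon(m,\chi)\to(m-1,\chi^i).
\]
Here $\partial_u$ is the derivation with $\partial_u(u')=\langle u,u'\rangle$, and $u_3$
is computed at the source. For $r=3$ we also have the arrows $X_0$ from $*$ to each
leaf, and $Y_0$ from each leaf to $*$. We compose from right to left.

\begin{prop}\label{prop:pres}
For $r=2,3$, the algebra $A$ is generated by these arrows, subject to the following
relations, in which $1\le i,j\le r$.
\begin{enumerate}
\item[(1)] $X_iX_j=X_jX_i$ and $Y_iY_j=Y_jY_i$. If $r=3$, also $X_3^2=X_1^2-X_2^2$ and
$Y_3^2=Y_1^2-Y_2^2$.
\item[(2)] At a source of level $m\ge1$,
\begin{align*}
mY_iX_j&=(m+1)X_jY_i-X_iY_j\qquad\text{for $(i,j)\ne(3,3)$},\\
mY_3X_3&=2(m+1)(X_1Y_1-X_2Y_2)-(m+2)X_3Y_3 .
\end{align*}
\item[(3)] If $r=2$, then at a leaf $Y_1X_1=Y_2X_2=0$ and $Y_1X_2=-Y_2X_1$.
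\item[(4)] If $r=3$, then at a leaf $Y_iX_j=\langle u_i,u_j\rangle X_0Y_0$, where $u_i,u_j$
are the vectors carried by the two arrows. The four cycles $Y_0X_0$ at $*$ are equal.
Into and out of $(1,\chi)$ we have
\[
X_3X_0=X_1X_0-(-1)^{\chi_3}X_2X_0,\qquad Y_0Y_3=Y_0Y_1+(-1)^{\chi_3}Y_0Y_2 .
\]
\end{enumerate}
Put $\omega=Y_1X_2$ at the leaves if $r=2$, and $\omega=Y_0X_0$ at $*$ if $r=3$. Call
$X_1^aX_2^bX_3^c$ with $c\le1$, and $X_1^aX_2^bX_0$, \emph{up monomials}. Define
\emph{down monomials} dually. Then $A$ has a basis consisting of the paths
\[
(\text{up monomial})\;\omega^d\;(\text{down monomial}),
\]
where $d>0$ is allowed only at the lowest level.
\end{prop}

\begin{proof}
On $S^mV$ we have
\[
\partial_uu'-u'\partial_u=\langle u,u'\rangle,\qquad
u'\partial_u-u\partial_{u'}=m\langle u,u'\rangle .
\]
These identities give the relations, and show that $\zeta$ lies in the algebra
generated by the arrows. The components of the generators of Definition~\ref{def:A} are
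multiples of the arrows. So the arrows generate $A$.

The relations move each $Y$ to the right of each $X$, or else produce $\omega$. By
induction on length, the stated paths span the algebra which the relations define. It
remains to prove that they are independent in $A$. Fix the source $(m,\chi)$, the target
$(m',\chi')$ and the degree.

If the paths pass through the lowest level, they are a fixed power of $t$ times distinct
members of the monomial basis of $S^{m'}V\otimes S^mV\cong\Hom(S^mV,S^{m'}V)$. The same
applies to paths with source or target $*$.

Otherwise the paths have $\alpha$ up steps and $\beta\le m$ down steps. The map
$S^\alpha V\otimes S^\beta V\to\Hom(S^mV,S^{m'}V)$ is injective, as one sees by applying
an operator to $m$th powers of vectors. So we may work with polynomials in two pairs of
variables $u_1,u_2$ and $u_1',u_2'$. For $r=2$ the paths give distinct monomials.

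For $r=3$, a linear relation has the form $PG+P'G'=0$. Here $(P,P')$ is
$\bigl(1,(u_1\mp u_2)(u_1'\pm u_2')\bigr)$ if $\chi_3=\chi_3'$, and
$(u_1\pm u_2,\,u_1'\pm u_2')$ otherwise. Distinct paths contribute distinct monomials to
$G$ or to $G'$. Let $\tau$ change the signs of $u_2$ and $u_2'$. It multiplies both $G$
and $G'$ by $(-1)^{\chi_2-\chi_2'}$. Hence $\tau(P)G+\tau(P')G'=0$. As
$P\tau(P')\ne\tau(P)P'$, we get $G=G'=0$.
\end{proof}

The basis paths between vertices of $\Pi$ stay in $\Pi$, once $\omega$ is written
suitably. So $C$ and $B$ are generated in degree one. The only exception is when $r=2$
and $\Pi$ consists of leaves. In that case halving the degrees identifies $C$ with an
algebra of the type $r=1$, and we treat it as such.

Transposition with respect to the pairing $(\phi,\phi')\mapsto\partial_{\tau\phi}\phi'$ on
$S^mV$ reverses each arrow up to sign. So $B$ has a graded anti-automorphism fixing the
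vertices. This is also clear for $r=1$.

\begin{rem}
For $r=3$ the arrows $X_1,X_2,X_3$ generate the ring $k[X_1,X_2,X_3]/(X_3^2-X_1^2+X_2^2)$.
This is the coordinate ring of the weighted projective line of type $(2,2,2)$ of Geigle
and Lenzing \cite{GL}. The order $\le$ on the pairs $(m,\chi)$ is the order on its line
bundles given by the existence of non-zero maps. Together with \eqref{eq:cutv}, this
provides a geometry of the kind sought in \cite{GMP}.
\end{rem}

\subsection{Resolutions of cell modules}

Put $P(v)=A1_v$. For $v\ne o$, let $\Delta(v)$ be the quotient of $P(v)$ by the images of
all maps from the $P(u)$ with $u\prec v$. A graded projective resolution is \emph{linear}
if its $i$th term is generated in degree $i$.

\begin{lem}\label{lem:res}
Let $v\ne o$. Then $L(v)$ occurs once in $\Delta(v)$, and the other composition factors are
$L(u)$ with $u\succ v$. The module $\Delta(v)$ has the following resolution.
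\begin{enumerate}
\item[(i)] If $r=1$, or if $v=*$, it is $0\to P(u)\to P(v)$, where $u$ is the vertex
immediately below $v$ in $\preceq$. This is linear.
\item[(ii)] If $r=2$ and $v$ is a leaf, it is $0\to P(o)\to P(v)$, with a map of degree two.
\item[(iii)] If $r=2$ and $v=(m,\chi)$ with $m\ge1$, it is the linear complex
\[
0\to P(m-2,(\chi^1)^2)\to P(m-1,\chi^1)\oplus P(m-1,\chi^2)\to P(v),
\]
with the first term omitted if $m=1$.
\item[(iv)] If $r=3$ and $v=(m,\chi)$, it is linear. Its $i$th term is the sum of the $P(u)$
over all $u\le v$ of level $m-i$, each taken once.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) and (ii) the map is injective, since the hom-spaces are torsion-free over $k[\zeta]$.
Its image contains $\zeta P(v)$. The statements about composition factors follow, using the
basis of Proposition~\ref{prop:pres} when $r=2,3$.

For (iii) and (iv), let $A^-$ be the span of the down monomials, and let $k_v$ be its simple
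module at $v$. The basis shows that $A$ is projective as a right $A^-$-module. It also shows
that $\Delta(v)=A\otimes_{A^-}k_v$, with basis the up monomials starting at $v$. So it is
enough to resolve $k_v$ over $A^-$. For $r=2$ we use the Koszul complex of $k[Y_1,Y_2]$,
omitting negative levels.

For $r=3$, grade $S=k[Y_1,Y_2,Y_3]/(Y_3^2-Y_1^2+Y_2^2)$ by degree and by the parities of the
exponents. The minimal resolution of $k$ over $S$ is given by Tate \cite{Tate}. It is an
exterior algebra on three generators, tensored with a divided power algebra on one generator
of degree two. So it is linear, and its $i$th term has one generator for each parity vector
with at most $i$ odd entries and with sum congruent to $i$ modulo $2$.

Replace these generators by the corresponding modules $A^-1_u$, omitting those of negative
level. The resulting complex resolves $k_v$ at every vertex other than $*$. At $*$ it computes
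one graded component, of degree $m$, of $\Tor^S(\Omega,k)$. Here $\Omega$ is the span of the
down monomials of positive length ending at $*$, with the four arrows $Y_0$ placed in degree
zero.

Both $S$ and $\Omega$ are free over $k[Y_1,Y_2]$, and $\Omega$ is free on those four arrows.
Hence
\[
\Tor^S_i(\Omega,k)=\Tor_i^{k[Y_3]/(Y_3^2)}(k^4,k).
\]
This lies in degree $i$, and contains each of the four possible parity vectors once. So the
only homology at $*$ is one-dimensional and occurs at the $m$th term. Adding $A^-1_*=k_*$ as
the next term completes a linear resolution.
\end{proof}

\begin{prop}\label{prop:cell}
Let $v\in\Pi\setminus\{o\}$ with $l(v)\ne0$. Then $\sS(l(v))$ corresponds to $1_\Pi\Delta(v)$.
A projective resolution over $B$ is obtained from that of Lemma~\ref{lem:res} by replacing each
$P(u)$ by $B1_u$. If $z=z_*$, then $\sS(0)$ corresponds to $B1_o$.
\end{prop}

\begin{proof}
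By Lemma~\ref{lem:cuts}(ii), $u\prec v$ implies $|l(u)|\le|l(v)|$ for the vertices of $B$. So we
may choose the total order of Section~\ref{ss:cell} to refine $\preceq$. The identification of
the cell modules now follows from the composition factors in Lemma~\ref{lem:res}.

The resolution of $\Delta(v)$ involves only vertices $u\preceq v$, which lie in $\Pi$. Applying
$1_\Pi$ gives a projective resolution of $N=1_\Pi\Delta(v)$ over $C$. It remains to show that
$\Tor^C_i(B,N)=0$ for $i>0$.

Let $U$ be the set of vertices named in Theorem~\ref{thm:main}(ii). It consists of $o$ and at
most one minimal vertex above $o$, so $1_UN=0$. The algebra $H=1_UC1_U$ is either $k[\zeta]$, or
the hereditary order with two vertices whose two arrows have composite $\zeta$.

The right $H$-module $C1_U$ is torsion-free over $k[\zeta]$, hence projective. So
$C1_U\otimes_H1_UC$ is a direct sum of modules $1_uC$ with $u\in U$. In particular it is
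torsion-free. Multiplication onto $C1_UC$ becomes injective on inverting $\zeta$, because the
objects of $U$ have rank one. Hence it is an isomorphism.

Now $J$ is $C1_UC$ or $\zeta C1_UC$. It is therefore a projective right module with
$J\otimes_CN=0$, which gives the required vanishing.
\end{proof}

\begin{cor}\label{cor:hom}
For all labels $l\ne0$ and $l'$ we have
\[
\dim\Hom(\sS(l'),\sS(l))=[\sS(l):L(l')].
\]
Let $r=2,3$, and let $v=(m,\chi)$ and $u=(m+i,\chi')$ be vertices of $B$ other than the root, with
$v\le u$. Then $L(u)$ occurs in $\sS(l(v))$ with multiplicity $(i-|\chi-\chi'|)/2+1$, and only in
the layer $\rad^i/\rad^{i+1}$.
\end{cor}

\begin{proof}
For $r=2,3$ the component of $\Delta(v)$ at a vertex $u$ lies in a single degree, namely the
difference of the levels. For $r=1$ this degree is $|u-v|$. So every vector at $u$ is annihilated
by all maps to vertices $u'\prec u$. It therefore defines a homomorphism from the cell module at
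$u$. This proves the first statement.

As $B$ is generated in degree one, the grading of a cell module gives its radical series. The
multiplicity is the number of up monomials from $v$ to $u$.
\end{proof}

\subsection{Koszulity}

We call a finite dimensional algebra \emph{Koszul} if its basic algebra has a non-negative
grading, semisimple in degree zero, for which all simple modules have linear projective
resolutions.

\begin{thm}\label{thm:koszul}
The algebra $b(z)$ is Koszul, except when $r=2$, $z=z_*$ and $|\Pi|\ge3$. In that case it is not
Koszul.

Thus $b_n^x$ fails to be Koszul precisely when the following all hold: both walls are integral;
$z_*=c(\theta)$ for an integer $\theta\equiv n+1+w_1+w_2\pmod2$ with $[\theta]=0$; and at least two
labels $l$ satisfy $z(l)=z_*$.
\end{thm}

\begin{proof}
Suppose that we are not in the exceptional case. The only non-linear resolution in
Lemma~\ref{lem:res} is (ii). If it is needed and $z=z_*$, then $\Pi$ consists of the two leaves and
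we have regraded. If $z\ne z_*$, then $B1_o=0$ and the cell module is projective. So, by
Proposition~\ref{prop:cell}, all left standard modules of $B$ have linear resolutions. By the
anti-automorphism, so do all right standard modules. A graded quasi-hereditary algebra with these
two properties is Koszul, by the theorem of \'Agoston, Dlab and Luk\'acs \cite{ADL}.

In the exceptional case $\Pi$ contains a vertex of level one, so $B$ and $C$ are generated in
degree one. The ideal $J$ is generated by the non-zero element $\zeta1_o$ of degree four. Hence $B$
and $C$ have the same quadratic relations, while $\dim B_4<\dim C_4$. The algebra defined by these
quadratic relations maps onto $C$, so $B$ is not quadratic.

An algebra with a Koszul grading is quadratic, and is isomorphic as a graded algebra to the graded
algebra of its radical filtration \cite[Sections 2.3 and 2.5]{BGS}. For $B$ the latter is $B$ with
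its given grading. So $B$ has no Koszul grading.
\end{proof}

\begin{cor}\label{cor:ext}
Suppose that $b(z)$ is Koszul. Let $m_i(v,u)\in\{0,1\}$ be the multiplicity of $B1_u$ in the $i$th
term of the resolution of the cell module at $v$ in Proposition~\ref{prop:cell}. Then
\[
\dim\Ext^i(L(u),L(u'))=\sum_v\ \sum_{i'+i''=i}m_{i'}(v,u)\,m_{i''}(v,u').
\]
\end{cor}

\begin{proof}
The heredity chain gives a graded spectral sequence from
\[
\bigoplus_v\Ext^\bullet(L(u),\nabla(v))\otimes\Ext^\bullet(\sS(l(v)),L(u'))
\]
to $\Ext^\bullet(L(u),L(u'))$, where $\nabla(v)$ is the costandard module. By linearity and duality,
the internal and homological degrees agree on this page. So all differentials vanish.
\end{proof}

\section{Some low rank calculations}\label{s:examples}

We work over the complex numbers, with $n=4$.

\subsection{All parameters equal to one}

Here $\ell=3$ and $w_1=w_2=1$. For $z=z_*$ we have $\theta=1$, so $r=3$ and the root is $*$. The
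leaves $000$, $011$, $110$ and $101$ have labels $-1$, $-2$, $1$ and $2$. The only other member of
$\Pi$ is $(1,010)$, with label $-4$.

In the quiver, $0$ is joined to the four leaves, and $-4$ is joined to $-1$, $-2$ and $1$. The
radical layers of $\sS(0)$ are
\[
L(0),\qquad L(-2)\oplus L(-1)\oplus L(1)\oplus L(2),\qquad L(-4)\oplus L(-4).
\]
Their dimensions are $1$, $4+4+4+1$ and $1+1$, with total $2^4$.

For $z=c(3)$ we have $r=2$, and $J$ removes both leaves. This leaves the two simple blocks with
labels $\pm3$. The whole algebra is Koszul.

\subsection{An algebra which is not Koszul}

Let $q$ not be a root of unity, and take $w_1=1$, $w_2=2$ and $\kk=[2]^2$. Then $z_*=c(0)$, so
$r=2$. The set $\Pi$ consists of the root $(0,000)$, the leaf $(0,110)$ with label $1$, and
$(1,010)$ with label $-4$.

The module $\sS(0)$ is uniserial, with factors $L(0)$, $L(-4)$, $L(1)$, $L(-4)$. The path of length
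four from the root to the other leaf and back is a minimal relation. So this specialisation of
$b_4^x$ is not Koszul.

\begin{thebibliography}{99}

\bibitem{ADL}
I. \'Agoston, V. Dlab and E. Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr.
Represent. Theory \textbf{6} (2003), 97--117.

\bibitem{AJS}
H. H. Andersen, J. C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$th
root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque
\textbf{220} (1994).

\bibitem{BGS}
A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory},
J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BCH}
C. Bowman, A. Cox and A. Hazi, \emph{Path isomorphisms between quiver Hecke and diagrammatic
Bott--Samelson endomorphism algebras}, arXiv:2005.02825.

\bibitem{BDDMP}
C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy, \emph{The orientifold
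Temperley--Lieb algebra}, arXiv:2601.04012.

\bibitem{dGN}
J. de Gier and A. Nichols, \emph{The two-boundary Temperley--Lieb algebra}, J. Algebra \textbf{321}
(2009), 1132--1167.

\bibitem{GL}
W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation
theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987,
265--297.

\bibitem{GMP}
R. M. Green, P. P. Martin and A. E. Parker, \emph{On the non-generic representation theory of the
symplectic blob algebra}, arXiv:0807.4101.

\bibitem{GMP2}
R. M. Green, P. P. Martin and A. E. Parker, \emph{On quasi-heredity and cell module homomorphisms
in the symplectic blob algebra}, arXiv:1707.06520.

\bibitem{KMP}
O. H. King, P. P. Martin and A. E. Parker, \emph{Decomposition matrices and blocks for the
symplectic blob algebra over the complex field}, arXiv:1611.06968.

\bibitem{LP}
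N. Libedinsky and D. Plaza, \emph{Blob algebra approach to modular representation theory}, Proc.
London Math. Soc. \textbf{121} (2020), 656--701.

\bibitem{MGP}
P. P. Martin, R. M. Green and A. E. Parker, \emph{Towers of recollement and bases for diagram
algebras: planar diagrams and a little beyond}, J. Algebra \textbf{316} (2007), 392--452.

\bibitem{MW}
P. P. Martin and D. Woodcock, \emph{On the structure of the blob algebra}, J. Algebra \textbf{225}
(2000), 957--988.

\bibitem{Tate}
J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957),
14--27.

\end{thebibliography}

\end{document}
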